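\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{model}[theorem]{Model}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\oW}{\overline W}
\newcommand{\eps}{\varepsilon}
\newcommand{\cx}{\le_{\mathrm{cx}}}
\newcommand{\sk}[1]{\left\langle #1\right\rangle}

\begin{document}

\begin{center}
{\LARGE The phase diagram of vertex-reinforced jump processes with long-range jumps}\\[3mm]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
We determine the phase diagram of the vertex-reinforced jump process on $\Z^d$ with
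weights $\oW w(\|i-j\|_\infty)$, for every non-increasing summable profile $w$.
For $d\le2$, the process has the same type as the Markovian random walk with these
weights, whatever the value of $\oW$. For $d\ge3$, the critical value of $\oW$ is
comparable to $1/\sup_r r^{2d}w(r)$, with constants depending only on $d$.
For translation invariant weights that need not be monotone, a transient phase exists
if and only if the Markovian walk is transient. On $\Z^3$, nearest-neighbor weights
larger than $3/4$ imply transience. The proofs rest on a convex comparison of the random
environment with martingales built from electrical currents, and on a
renormalization inequality for its fractional moments.%
\footnote{\emph{MSC2020 subject classification:} primary 60K35, 60K37; secondary 60G60.}
\end{abstract}

\section{Introduction and results}

Let $W_{ij}=W_{ji}\ge0$, $i,j\in\Z^d$, be weights with $W_{ii}=0$, and write
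$W_i=\sum_jW_{ij}$. We call them \emph{admissible} if $\sup_iW_i<\infty$ and the edges
of positive weight form a connected graph on $\Z^d$. The vertex-reinforced jump process
(VRJP) $(Y_t)_{t\ge0}$ starts at $0$ and, given its past, moves from $Y_t=i$ to $j$ at rate
\[
W_{ij}\Big(1+\int_0^t1_{\{Y_s=j\}}\,ds\Big).
\]
We call it \emph{recurrent} if its jump chain a.s.\ visits every vertex infinitely often,
and \emph{transient} if it a.s.\ visits every vertex finitely often.

The study of this process, which was proposed by Werner, began with Davis and Volkov
\cite{DV}. For constant nearest-neighbor weights, it is recurrent when the weights are
small \cite{ST,ACK,CZ}, and for all weights when $d\le2$ \cite{ST,Sabot,KP}. For $d\ge3$ and large
weights, Sabot and Tarr\`es \cite{ST} derived transience from the multiscale estimates of
Disertori, Spencer, and Zirnbauer \cite{DSZ}. Poudevigne \cite{P} proved a monotonicity
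in the weights, which makes the transition unique.

Long-range jumps were introduced by Disertori, Merkl, and Rolles \cite{DMR}.
Their main theorem gives transience in every dimension for monotone weights satisfying
\begin{equation}\label{eq:DMR}
W_{ij}\ge\oW\,\frac{(\log_2\|i-j\|)^\alpha}{\|i-j\|^{2d}}
\quad\text{for some }\oW>0\text{ and }\alpha>1 .
\end{equation}
Here and below $\|\cdot\|$ is the maximum norm. They also conjectured recurrence for $d\le2$ when the logarithm is absent.
On the hierarchical lattice, Wang and Zeng \cite{WZ1} later proved recurrence below the
critical spectral dimension, and at that dimension for small weights.
To our knowledge, \eqref{eq:DMR} has not been improved on $\Z^d$. We replace it by a
necessary and sufficient condition.

We work with the random environment of the process. By a \emph{network} we mean a finite
connected weighted graph on $V\cup\{\rho\}$ with a distinguished root $\rho$. Its
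environment $u=(u_i)_{i\in V}$, extended by $u_\rho=0$, has the law
\begin{equation}\label{eq:nu}
\nu(du)=e^{-\sum_{\{i,j\}}W_{ij}(\cosh(u_i-u_j)-1)}
\Big(\sum_T\prod_{\{i,j\}\in T}W_{ij}e^{u_i+u_j}\Big)^{1/2}
\prod_{i\in V}\frac{e^{-u_i}\,du_i}{\sqrt{2\pi}},
\end{equation}
where $T$ runs over the spanning trees. To \emph{wire} a set of vertices means to identify
them, adding the weights of parallel edges and discarding loops. A finite set
$\Lambda\subset\Z^d$ defines a network by wiring $\Z^d\setminus\Lambda$ into the root, and
we write $\E^\Lambda$ for the corresponding expectation. If $0\in\Lambda$, the jump chain of
the VRJP, stopped on leaving $\Lambda$, is the annealed random walk in the conductances
$W_{ij}e^{u_i+u_j}$, with $u$ sampled from $e^{u_0}\nu(du)$; see
\cite[Theorem~2]{ST} and \cite[Section~2.1]{DMR}. We set $B_r=[-r,r]^d\cap\Z^d$.

\subsection{Results on the VRJP with monotone long-range weights}

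\begin{model}[Monotone weights]\label{model:mon}
Let $d\ge1$ and $\oW>0$. Let $w:\N\to[0,\infty)$ be non-increasing, with $w(1)>0$ and
$\sum_{z\neq0}w(\|z\|)<\infty$. Take $W_{ij}=\oW w(\|i-j\|)$ for $i\ne j$.
\end{model}

The phase diagram is expressed in terms of
\begin{equation}\label{eq:g}
M=\sup_{r\in\N}r^{2d}w(r),\qquad L_j=4^{dj}w(2^j),\qquad
g_k=\sum_{j\ge0}L_j\,2^{d(k-j)}\min\{1,4^{j-k}\}.
\end{equation}
For $d\ge3$, we abbreviate $\gamma_d=d/((d+1)(d-2))$.

\begin{theorem}[Phase diagram of long-range VRJP]\label{thm:main}
In Model~\ref{model:mon}, there is $\oW_c\in[0,\infty]$ such that the VRJP is recurrent
for $\oW<\oW_c$ and transient for $\oW>\oW_c$.
\begin{enumerate}
\item[(a)] Let $d\le2$. If the Markovian random walk with conductances $w(\|i-j\|)$ is transient,
then $\oW_c=0$; otherwise $\oW_c=\infty$. The first case occurs if and only if
$\sum_k1/g_k<\infty$.
\item[(b)] Let $d\ge3$. With a constant $c_d>0$ depending only on $d$,
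\[
\frac{c_d}{M}\le\oW_c\le\frac{4^d\gamma_d}{M}.
\]
In particular, $\oW_c=0$ if and only if $M=\infty$.
\item[(c)] If $\oW_c=0$, then for every $\oW>0$ the expected number of visits to $x$ is
bounded uniformly in $x\in\Z^d$.
\end{enumerate}
\end{theorem}

\paragraph*{Discussion}
For $w(r)\asymp r^{-2d}(\log(1+r))^\alpha$, the theorem reads as follows.
\begin{center}
\begin{tabular}{c|ccc}
&$\alpha\le0$&$0<\alpha\le1$&$\alpha>1$\\\hline
$d=1$&$\oW_c=\infty$&$\oW_c=\infty$&$\oW_c=0$\\
$d=2$&$\oW_c=\infty$&$\oW_c=0$&$\oW_c=0$\\
$d\ge3$&$0<\oW_c<\infty$&$\oW_c=0$&$\oW_c=0$
\end{tabular}
\end{center}
The last column is the result of \cite{DMR}. Thus the exponent in \eqref{eq:DMR} is sharp
only for $d=1$. For $d\ge3$, any unbounded correction to $r^{-2d}$ gives transience for
all $\oW$, while the pure power $r^{-2d}$ has a genuine phase transition.

Our transience statements remain true when the weights are increased, and our recurrence
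statements when they are decreased, within the class of admissible weights; see
Lemma~\ref{le:criterion}. In particular, the recurrence conjectured in \cite{DMR} holds.
That part is a direct extension of \cite[Theorem~4]{P} to graphs that are not locally
finite. When $0<\oW_c<\infty$, we do not determine the exact value of $\oW_c$, nor the behavior at
$\oW_c$.

\paragraph*{Strategy of proof}
Theorem~\ref{thm:main} is deduced from two complementary estimates on the environment.

\begin{theorem}[Bounds on the environment -- transient case]\label{thm:moments}
Consider Model~\ref{model:mon}. Assume that $d\le2$ and $\sum_k1/g_k<\infty$, or that
$d\ge3$ and $M=\infty$. Then, for all $\oW>0$ and $m\in\R$,
\begin{equation}\label{eq:moments}
\sup_{\Lambda}\,\sup_{i\in\Lambda}\,\E^\Lambda[e^{mu_i}]<\infty ,
\end{equation}
where $\Lambda$ runs over all finite sets.
If $d\ge3$ and $\oW M>4^d\gamma_d$, then \eqref{eq:moments} holds for $m=2$.
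\end{theorem}

\begin{theorem}[Bounds on the environment -- recurrent case]\label{thm:decay}
Let $d\ge1$, $s\in(0,\frac12)$, and $\kappa\in(0,d)$. There are $\eps>0$ and $C<\infty$ such
that, for all admissible weights with $W_{ij}\le\eps\|i-j\|^{-2d}$,
\[
\E^{B_r}[e^{su_0}]\le Cr^{-\kappa s}\qquad\text{for all }r\ge1 .
\]
\end{theorem}

In \cite{DMR}, the moments are controlled by the resistance of a single path through the
length scales, which leads to the series $\sum_k1/L_k$. For $d\ge2$ this discards most of
the conductance. We use an effective resistance instead; see Theorem~\ref{thm:resistance}.

For Theorem~\ref{thm:decay}, a sum of fractional moments over paths is not available,
because $\sum_z\|z\|^{-2ds}=\infty$ for $s\le\frac12$. We reroute all edges that jump over an
annulus through one auxiliary vertex. The two sides of the annulus then decouple, which
gives a quadratic recursion between scales.

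\subsection{Results on the VRJP with general translation invariant weights}

\begin{model}[Translation invariant weights]\label{model:ti}
Let $d\ge1$ and $\oW>0$. Let $J:\Z^d\to[0,\infty)$ be even and summable, with $J(0)=0$ and
with support generating $\Z^d$. Take $W_{ij}=\oW J(i-j)$.
\end{model}

The Markovian walk with conductances $J(i-j)$ is transient if and only if its
effective resistance to infinity,
\[
\cR(J)=\int_{[-\pi,\pi]^d}\frac1{\Psi_J(\xi)}\,\frac{d\xi}{(2\pi)^d},
\qquad\text{where }\Psi_J(\xi)=\sum_zJ(z)(1-\cos z\cdot\xi),
\]
is finite.

\begin{theorem}[Existence of a transient phase]\label{thm:ti}
In Model~\ref{model:ti}, there is $\oW_c\in[0,\infty]$ such that the VRJP is recurrent
for $\oW<\oW_c$ and transient for $\oW>\oW_c$. It is finite if and only if
$\cR(J)<\infty$. Moreover, there are universal constants $C_0,C_1$ such that:
\begin{enumerate}
\item[(a)] $\oW_c\le C_0\cR(J)$;
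\item[(b)] for $\oW\ge C_1\cR(J)$, the expected number of visits to $x$ is bounded
uniformly in $x$;
\item[(c)] if $d\ge3$ and $J(z)=1_{\{\|z\|_2=1\}}$, then $\oW_c\le\gamma_d$.
\end{enumerate}
\end{theorem}

Consequently, for $d\ge3$, the VRJP is transient for all admissible weights whose
nearest-neighbor values are bounded below by a constant larger than $\gamma_d$. Note that
$\gamma_d\le\gamma_3=3/4$. The threshold in \cite[Theorem~1.6]{DMR} is at least $10^8$ and
involves a non-explicit constant from \cite{DSZ}. We do not use the estimates of \cite{DSZ}.

\subsection{A bound in terms of effective resistances}

All our moment bounds come from the following theorem, which needs no lattice structure.

\begin{theorem}[Bounds on the environment -- general networks]\label{thm:resistance}
Order the vertices of a network totally, with $\rho$ as the largest one. For $x\in V$,
let $R_x$ be the effective resistance between $x$ and $\rho$ in the weighted graph induced on
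$\{y:y\ge x\}$. Set $R=\max_xR_x$.
\begin{enumerate}
\item[(a)] If $R<1$, then $\E[e^{2u_x}]\le(1-R)^{-1}$ for all $x\in V$.
\item[(b)] For each $p\ge2$ there is $\delta_p>0$, depending only on $p$, such that
$R\le\delta_p$ implies $\E[e^{pu_x}]\le2^p$ for all $x\in V$.
\end{enumerate}
\end{theorem}

On $\Z^d$ we use the lexicographic order. Let $P=\{x\in\Z^d:x\ge0\}$, and let $\cR_+(J)$ be
the effective resistance from $0$ to infinity in the graph induced on $P$ with
conductances $J(i-j)$.

\begin{lemma}[Resistance of a half-space]\label{le:half}
There is a universal constant $C_0$ such that $\cR_+(J)\le C_0\cR(J)$ for every $J$ as in
Model~\ref{model:ti}. If $d\ge3$ and $J(z)=1_{\{\|z\|_2=1\}}$, then $\cR_+(J)\le\gamma_d$.
\end{lemma}

\paragraph*{How this paper is organized}
Section~\ref{sec:main} collects the comparison tools and derives Theorems~\ref{thm:main}
and~\ref{thm:ti} from the bounds on the environment. Section~\ref{sec:trans} proves
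Theorem~\ref{thm:resistance}, Lemma~\ref{le:half}, and Theorem~\ref{thm:moments}, in this
order. Section~\ref{sec:rec} proves Theorem~\ref{thm:decay}. Constants called $c$ or $C$ may
change from line to line.

\section{Proof of the main results}\label{sec:main}

\subsection{The random Schr\"odinger matrix and monotonicity}

Given a network, let $h_i=W_{i\rho}$. Let $H$ be the symmetric $V\times V$ matrix with
off-diagonal entries $-W_{ij}$ and with a random diagonal of density
\begin{equation}\label{eq:density}
1_{\{H>0\}}\,(2\pi)^{-|V|/2}(\det H)^{-1/2}
\exp\big(-\tfrac12\sk{1,H1}-\tfrac12\sk{h,H^{-1}h}+\sk{h,1}\big).
\end{equation}
For $U\subset V$, its principal submatrix is denoted by $H_U$.

\begin{fact}[{\cite[Theorem~3]{STZ}, \cite[Lemmas~4 and~5]{SZ}, \cite{LW}}]\label{fact:H}
Formula \eqref{eq:density} defines a probability density, and the following hold.
\begin{enumerate}
\item[(a)] The vector $\psi=H^{-1}h$, extended by $\psi_\rho=1$, has the law of $e^u$ under
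\eqref{eq:nu}. We call it the \emph{field} of the network.
\item[(b)] For $t_i\ge1$, $i\in V$, and $t_\rho=1$,
\begin{equation}\label{eq:laplace}
\E\Big[e^{-\frac12\sum_{i\in V}(t_i^2-1)H_{ii}}\Big]
=e^{-\sum_{\{i,j\}\subset V\cup\{\rho\}}W_{ij}(t_it_j-1)}\prod_{i\in V}t_i^{-1}.
\end{equation}
\item[(c)] For $U\subset V$, the matrix $H_U$ is distributed as the matrix of the network
in which $V\setminus U$ is wired to the root. Given $H_U$, the Schur complement of $H_U$ in
$H$ is distributed as the matrix of the network on $(V\setminus U)\cup\{\rho\}$ with weights
\[
\check W_{ij}=W_{ij}+W_{iU}H_U^{-1}W_{Uj},\qquad i\ne j.
\]
\end{enumerate}
\end{fact}

In (c), the field of the new network is $\psi_{V\setminus U}$, and
\begin{equation}\label{eq:extension}
\psi_U=H_U^{-1}\big(h_U+W_{U,V\setminus U}\,\psi_{V\setminus U}\big).
\end{equation}
Since $H_U$ is positive definite with non-positive off-diagonal entries, we have the path expansion
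\begin{equation}\label{eq:paths}
H_U^{-1}(x,y)=\sum_{x=x_0,\dots,x_n=y\text{ in }U}\ \prod_{k=1}^nW_{x_{k-1}x_k}\prod_{k=0}^nH_{x_kx_k}^{-1}.
\end{equation}

Let $A_c$ denote an inverse Gaussian variable with mean $1$ and shape $c>0$. Its density is
$(c/2\pi a^3)^{1/2}e^{-c(a-1)^2/2a}$ on $a>0$, and $A_c/c$ is distributed as the time at which
Brownian motion with drift $c$ reaches level $1$. We use the standard formulas
\begin{equation}\label{eq:IG}
\E\big[e^{-\frac12(t^2-1)cA_c}\big]=e^{-(t-1)c},\qquad
\E[A_c^{-m}]=\E[A_c^{m+1}],\qquad \E[A_c^2]=1+\frac1c,
\end{equation}
and the fact that the $n$-th cumulant of $A_c$ is $(2n-3)!!\,c^{1-n}$ for $n\ge2$.

If $V=\{x\}$, then $\psi_x$ is distributed as $A_{h_x}$. In general, apply
Fact~\ref{fact:H}(c) with $U=V\setminus\{x\}$ and call $\cC_x=\check W_{x\rho}$ the
\emph{effective weight} of $x$. Then
\begin{equation}\label{eq:onesite}
\text{given }H_{V\setminus\{x\}},\quad\psi_x\sim A_{\cC_x};
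\qquad\text{moreover }H^{-1}(x,x)=\psi_x/\cC_x.
\end{equation}
In particular, $\E[\psi_x]=1$ and $\E[\psi_x^{-m}]=\E[\psi_x^{m+1}]$. Taking $U=\{x\}$
instead shows that $W_x/H_{xx}\sim A_{W_x}$, where $W_x$ is the total weight at $x$.

\begin{lemma}[Cut vertices]\label{le:cut}
Let $U\subset V$ and $v\notin U$, and suppose that all edges leaving $U$ end in $v$.
Then $\psi_U/\psi_v$ is the field of the network on $U\cup\{v\}$ rooted at $v$.
It is independent of $\psi_{V\setminus U}$, which is the field of the network with $U$ deleted.
\end{lemma}
\begin{proof}
In Fact~\ref{fact:H}(c) we have $\check W=W$, and \eqref{eq:extension} reads
$\psi_U=\psi_vH_U^{-1}W_{Uv}$.
\end{proof}

For random vectors, $X\cx Y$ means that $\E f(X)\le\E f(Y)$ for all convex $f$.
Parts (a) and (b) of the next lemma are a form of Poudevigne's theorem
\cite[Theorems~5 and~6]{P}, and (c) is the reduction behind \cite[Corollary~2.3]{DMR22}.
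We need the statement for vectors, since we shall take linear combinations with
coefficients of both signs, so we include a short proof.

\begin{lemma}[Monotonicity]\label{le:mono}
Let $\psi$ be the field of a network.
\begin{enumerate}
\item[(a)] Let $\psi^S$ be the field after wiring $S\subset V\cup\{\rho\}$, regarded as a
function that is constant on $S$. Then $\psi^S\cx\psi$.
\item[(b)] Let $\psi'$ be the field of a network on $V'\cup\{\rho\}$ with $V'\subset V$ and
$W'\le W$. Then $\psi_{V'}\cx\psi'$.
\item[(c)] Suppose that $\rho\notin S$ and that, for each $k\notin S$, the weight $W_{ik}$ does not
depend on $i\in S$. Then $\psi^S$ and $\psi$ have the same law outside $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U=V\setminus S$. The matrix $H_U$ has the same law before and after wiring. We couple
the two copies to be equal and condition on them. By \eqref{eq:extension}, both fields are
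then the same affine function of their values on $S$. If $\rho\in S$, the identity
$\E[\psi_i\mid H_U]=1$ for $i\in S$ gives
\begin{equation}\label{eq:martingale}
\E[\psi\mid H_U]=\psi^S,
\end{equation}
and (a) follows from Jensen's inequality.

Let $\rho\notin S$. Put $\check h_i=\check W_{i\rho}$, $c=\sum_{i\in S}\check h_i$, and
$\bar\psi=c^{-1}\sum_{i\in S}\check h_i\psi_i$. The wired field on $S$ is conditionally distributed as $A_c$.
By \eqref{eq:density}, replacing $\check h$ by $t\check h$, $t\ge1$, multiplies the conditional density by
$\exp(-\frac12(t^2-1)c\bar\psi+(t-1)c)$. Under the new law, $t\psi_i$ has mean one.
Hence, for $i\in S$,
\[
\E\big[e^{-\frac12(t^2-1)c\bar\psi}\,\big|\,H_U\big]=e^{-(t-1)c},\qquad
\E\big[\psi_i\,e^{-\frac12(t^2-1)c\bar\psi}\,\big|\,H_U\big]=t^{-1}e^{-(t-1)c}.
\]
The first identity shows that $\bar\psi\sim A_c$, so we may use $\bar\psi$ as the wired
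value. By uniqueness of Laplace transforms, the second shows that
$\E[\psi_i\mid H_U,\bar\psi]$ does not depend on $i\in S$. It therefore equals $\bar\psi$.
Thus $\E[\psi\mid H_U,\bar\psi]=\psi^S$, which proves (a).

Under the hypothesis of (c), $\check h$ is constant on $S$ and \eqref{eq:extension} depends on
$\psi_S$ only through $\bar\psi$. The coupled fields then agree on $U$.

For (b), start from the smaller network. Attaching a leaf does not change the law of the
field on the old vertices, by Lemma~\ref{le:cut}. The missing vertices can be added in this way.
To increase the weight of $\{i,j\}$ by $a$, attach a leaf to $i$ with weight $a$ and wire it
with $j$. The claim follows by repeated use of (a).
\end{proof}

\subsection{A criterion for recurrence and transience}

Let $\psi^\Lambda$ be the field of a finite set $\Lambda\subset\Z^d$. Consider the properties
\[
\text{(D)}\quad\psi_0^{B_n}\to0\text{ in probability},\qquad\qquad
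\text{(T)}\quad(1/\psi_0^{B_n})_{n\ge1}\text{ is tight}.
\]
Since $\E^\Lambda[\psi_0^{-1}]=\E^\Lambda[\psi_0^2]$, bounded second moments imply (T).
The next lemma adapts results of Sabot and Zeng \cite{SZ} and Poudevigne \cite{P} to
infinite degrees. Part (b) plays the role of \cite[Theorem~2.1]{DMR}.

\begin{lemma}[Recurrence and transience criterion]\label{le:criterion}
Let the weights be admissible.
\begin{enumerate}
\item[(a)] Property {\rm(D)} implies recurrence, and {\rm(T)} implies transience.
\item[(b)] The expected number of visits to $x$ is at most $KW_x$, where
$K=\sup_\Lambda\sup_i\E^\Lambda[\psi_i^4]$.
\item[(c)] Property {\rm(T)} and the bounds \eqref{eq:moments} are preserved when the weights
are increased. Property {\rm(D)} is preserved when they are decreased.
\item[(d)] For translation invariant weights, either {\rm(D)} or {\rm(T)} holds.
\item[(e)] If the Markovian walk with conductances $W$ is recurrent, then {\rm(D)} holds.
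\end{enumerate}
\end{lemma}
\begin{proof}
Work on the network of $B_n$, and let $\tilde\PP=\psi_0\PP$. The quenched walk has transition
probabilities $W_{ij}\psi_j/(H_{ii}\psi_i)$. Let $\Gamma$ be its Green function when killed at
$\rho$, and $q=1/\Gamma(0,0)$ its escape probability. By \eqref{eq:onesite},
\begin{equation}\label{eq:green}
\Gamma(x,x)=H_{xx}H^{-1}(x,x)=\frac{H_{xx}\psi_x}{\cC_x}
=\frac1{\cC_x}\sum_{j\in B_n\cup\{\rho\}}W_{xj}\psi_j .
\end{equation}

(a) By \eqref{eq:onesite}, the matrix $H_{B_n\setminus\{0\}}$, and hence $\cC_0$, has the same
law under $\PP$ and $\tilde\PP$. Thus $\tilde\E[H_{yy}]=W_y+1$ for $y\ne0$. Also
$\tilde\E[H_{00}]=\E[\sum_jW_{0j}\psi_j]=W_0$. So each $H_{yy}$ is tight under $\tilde\PP$.
The same holds for $1/H_{00}$, because $H_{00}H_{yy}\ge W_{0y}^2$ for a neighbor $y$ of $0$.

Fix $x$ and a closed path $0=x_0,\dots,x_k=0$ through $x$, with positive weights, that meets
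$0$ only at its ends. For large $n$, its quenched probability is
$p=\prod_{l=1}^kW_{x_{l-1}x_l}/H_{x_lx_l}$. Hence $1/p$ is tight under $\tilde\PP$.

We have $A_c\to0$ in probability as $c\to0$, whereas $\PP(A_c\ge\frac12)$ is bounded below
when $c$ is bounded below. Therefore (D) is equivalent to $\cC_0\to0$ in probability, and
(T) implies that $1/\cC_0$ is tight.

Assume (D). Since $\tilde\E[1/\psi_0]=1$, we get $q=\cC_0/(H_{00}\psi_0)\to0$ in
$\tilde\PP$-probability. The quenched probability of hitting $\rho$ before completing $m$
copies of the closed path is at most $mq/p$. Letting $n\to\infty$, we see that the VRJP a.s.\ visits $x$
at least $m$ times, for every $m$.

Assume (T). Since $\tilde\E[\psi_0\mid\cC_0]=1+1/\cC_0$, the variable $1/q$ is tight under $\tilde\PP$.
Inserting loops at $x$ into the closed path gives $p\,\Gamma(x,x)\le\Gamma(0,0)$. Thus
$\Gamma(0,x)\le\Gamma(x,x)\le1/(pq)$ is tight. It follows that the number of visits to $x$ before
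leaving $B_n$ is tight in $n$, so its increasing limit is a.s.\ finite.

(b) We have $\E[A_c^4]\ge c^{-3}$, so $\E[\cC_x^{-3}]\le K$; note also that $K\ge1$.
By \eqref{eq:green} and H\"older's inequality, the expected number of visits to $x$ before leaving $B_n$ is at most
\[
\sum_jW_{xj}\E[\psi_0\psi_j\cC_x^{-1}]\le W_xK^{1/4}K^{1/4}K^{1/3}\le KW_x .
\]

(c) Apply Lemma~\ref{le:mono}(b) to the convex functions $(1-t/\delta)_+$ for $\delta>0$,
$t^m$ for $m\notin(0,1)$, and $-\min\{t,1\}$. For $m\in(0,1)$, the bound \eqref{eq:moments} always holds.

(d) By Fact~\ref{fact:H}(c), the matrices of all finite sets can be realized as restrictions of one
stationary family $(H_{ii})_{i\in\Z^d}$. Take two exponentials as in \eqref{eq:laplace}, supported on
disjoint finite sets $U$ and $U'$. The ratio of their joint expectation to the product of
their expectations is
\[
\exp\Big(-\sum_{i\in U,\,j\in U'}W_{ij}(t_i-1)(t_j-1)\Big).
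\]
This tends to one when $U'$ is translated to infinity. Such exponentials span a dense subspace of
$L^2$, so the family is mixing.

By \eqref{eq:martingale}, $\psi_x^\Lambda$ is a non-negative martingale along every
increasing exhaustion. Any two exhaustions have subsequences that interlace, so the a.s.\ limit
$\psi_x^\infty$ does not depend on the exhaustion. It is therefore translation covariant.
The inequalities $H_{xx}\psi_x^\infty\ge W_{xy}\psi_y^\infty$ and connectedness show that the event
$\{\psi_0^\infty=0\}$ is invariant up to null sets. Its probability is $1$ or $0$, which gives (D) or (T), respectively.

(e) We show, for any network and by induction on $|V|$, that $\E[\cC_0]$ is at most the effective
conductance between $0$ and $\rho$. This is clear for $|V|=1$. Otherwise, condition on
$H_{vv}$ for some $v\ne0$. Eliminating $v$ leaves $\cC_0$ unchanged, and the new weights have
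means $W_{ij}+W_{iv}W_{vj}/W_v$. These means are the star-mesh transform of $W$, which preserves
effective conductance. Since effective conductance is concave in the weights, Jensen's
inequality completes the induction. For a recurrent Markovian walk, we obtain
$\E^{B_n}[\cC_0]\to0$, hence (D).
\end{proof}

\subsection{Proofs given the bounds on the environment}

\begin{proof}[Proof of Theorem~\ref{thm:ti}]
Parts (a), (c), and (d) of Lemma~\ref{le:criterion} give $\oW_c$, with (D) below it and (T)
above it. If $\cR(J)=\infty$, then $\oW_c=\infty$ by part (e).

Order a finite set $\Lambda$ lexicographically. For $x\in\Lambda$, the graph induced on $\{y\ge x\}$ in its
network contains the graph on $x+P$ with $(x+P)\setminus\Lambda$ wired. By Rayleigh's
principle, $R_x\le\cR_+(J)/\oW$. Theorem~\ref{thm:resistance}(a) gives (T) for
$\oW>\cR_+(J)$, so (a) and (c) follow from Lemma~\ref{le:half}.
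For (b), take $C_1=C_0/\delta_4$ and use Theorem~\ref{thm:resistance}(b) and
Lemma~\ref{le:criterion}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Model~\ref{model:mon} is a case of Model~\ref{model:ti}, so $\oW_c$ exists.
Let $d\le2$. By Lemma~\ref{le:fourier} below, the Markovian walk is transient if and only if
$\sum_k1/g_k<\infty$. In that case Theorem~\ref{thm:moments} gives (T) for all $\oW$.
Otherwise, $\oW_c=\infty$ by Theorem~\ref{thm:ti}.

Let $d\ge3$. Theorem~\ref{thm:moments} gives (T) when $\oW M>4^d\gamma_d$.
Theorem~\ref{thm:decay}, with $s=\frac14$ and $\kappa=d/2$, gives (D) when $\oW M\le\eps=:c_d$.

By (a) and (b), $\oW_c=0$ holds exactly under the first hypothesis of
Theorem~\ref{thm:moments}. So (c) follows from \eqref{eq:moments} with $m=4$ and
Lemma~\ref{le:criterion}(b).
\end{proof}

\section{Bounding environments by effective resistances}\label{sec:trans}

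\subsection{General networks}

Consider an ordered network as in Theorem~\ref{thm:resistance}, with $R<\infty$. Then every
induced graph on $\{y\ge x\}$ is connected. Write each edge of positive weight as
$e=(e_-,e_+)$ with $e_-<e_+$. Let $\theta^x_e$ be the current from $e_-$ to $e_+$ in the unit
current flow from $x$ to $\rho$ in the graph on $\{y\ge x\}$. It may have either sign.
With $\nabla_e\psi=\psi_{e_-}-\psi_{e_+}$, we have
\begin{equation}\label{eq:flow}
\psi_x=1+\sum_{e:\,e_-\ge x}\theta_e^x\nabla_e\psi,\qquad
\sum_e\frac{(\theta^x_e)^2}{W_e}=R_x,\qquad
\frac{|\theta_e^x|}{W_e}\le R_x .
\end{equation}
The first identity is summation by parts. The last inequality holds because all voltages lie in
$[0,R_x]$.

Take independent variables $X_e\sim A_{W_e}$. Starting from $Z_\rho=1$ and going down in the order,
define
\begin{equation}\label{eq:Z}
Z_x=1+\sum_{e:\,e_-\ge x}\theta^x_e\,(X_e-1)\,Z_{e_+}.
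\end{equation}
Note that $Z_x$ depends only on the variables $X_e$ with $e_-\ge x$. These variables resemble the
partition functions of a directed polymer, with signed weights. The field itself has been
studied as a non-directed polymer in \cite{BLPS}.

\begin{lemma}[Convex comparison]\label{le:chaos}
We have $(\nabla_e\psi)_e\cx((X_e-1)Z_{e_+})_e$. Consequently, $\psi_x\cx Z_x$ for all $x\in V$.
\end{lemma}
\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. Let $v$ be the smallest vertex.
Replace it by one leaf $v_j$ for each neighbor $j$ of $v$, attached to $j$ with weight $W_{vj}$.
Wiring these leaves restores the original network.

Let $\psi'$ be the field of the network with $v$ deleted. By Lemma~\ref{le:cut}, the field of the split network
is $\psi'$ on the old vertices and $X_{(v,j)}\psi'_j$ at $v_j$, where the $X_{(v,j)}$ are
independent of each other and of $\psi'$. Lemma~\ref{le:mono}(a) yields
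\[
(\nabla_e\psi)_e\cx
\Big(\big((X_e-1)\psi'_{e_+}\big)_{e:\,e_-=v},\ (\nabla_e\psi')_{e:\,e_->v}\Big).
\]
Fix the variables $X_e$ with $e_-=v$. By the first identity in \eqref{eq:flow}, applied to $\psi'$, the
right-hand side is an affine function of $(\nabla_e\psi')_{e_->v}$. By the induction hypothesis,
it increases in the convex order when each $\nabla_e\psi'$ is replaced by $(X_e-1)Z_{e_+}$.
By \eqref{eq:Z}, this substitution turns $\psi'_j$ into $Z_j$. This proves the first claim.
The second follows from \eqref{eq:flow} and \eqref{eq:Z}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:resistance}]
By Lemma~\ref{le:chaos}, it suffices to bound the moments of $Z_x$. List the edges so that
$e_-$ is non-increasing. Then $Z_{e_+}$ is determined by the variables preceding $X_e$, so the
summands $D_e=\theta^x_e(X_e-1)Z_{e_+}$ in \eqref{eq:Z} are martingale differences.

(a) Since $X_e$ has variance $1/W_e$,
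\[
\E[Z_x^2]=1+\sum_e\frac{(\theta^x_e)^2}{W_e}\,\E[Z_{e_+}^2]\le1+R\max_{y>x}\E[Z_y^2].
\]
Downward induction from $Z_\rho=1$ gives $\E[Z_x^2]\le(1-R)^{-1}$.

(b) We may assume that $p$ is an even integer and $R\le1$. Suppose that $\|Z_y\|_p\le2$ for all $y>x$.
The Burkholder--Rosenthal inequality \cite[Theorem~21.1]{Burk} states that
\[
\Big\|\sum_eD_e\Big\|_p\le C_p\Big\|\sum_e\E[D_e^2\mid\text{past}]\Big\|_{p/2}^{1/2}
+C_p\Big(\sum_e\E|D_e|^p\Big)^{1/p}.
\]
By Minkowski's inequality, the first norm is at most $4R$. Expanding in cumulants gives
$\E|X_e-1|^p\le C_p(W_e^{-p/2}+W_e^{1-p})$. Hence, by \eqref{eq:flow},
\[
\sum_e\E|D_e|^p\le C_p\sum_e\bigg[\Big(\frac{(\theta_e^x)^2}{W_e}\Big)^{p/2}
+\frac{(\theta_e^x)^2}{W_e}\Big(\frac{|\theta_e^x|}{W_e}\Big)^{p-2}\bigg]
\le C_p(R^{p/2}+R^{p-1}).
\]
Altogether $\|Z_x\|_p\le1+C_p\sqrt R$. This is at most $2$ for small $R$, which closes the induction.
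\end{proof}

\subsection{Translation invariant weights}

For finitely supported $f:P\to\R$, let
$\cE_J(f)=\sum_{\{i,j\}\subset P}J(i-j)(f(i)-f(j))^2$. By Dirichlet's principle
\cite[Chapter~2]{LP}, $\cR_+(J)$ is the smallest constant with
$f(0)^2\le\cR_+(J)\cE_J(f)$ for all such $f$.

For $J(z)=w(\|z\|)$ with $w$ non-increasing, one can extend $f$ from the orthant $\N_0^d\subset P$
by reflections, which multiplies the energy by at most $4^d$. This gives
$\cR_+(J)\le4^d\cR(J)$, which is all that Theorem~\ref{thm:main} requires of the first claim of
Lemma~\ref{le:half}. For general $J$, reflections do not respect the weights. We use instead the
version of Carleson's corona theorem whose constant does not depend on the number of functions.

\begin{fact}[Rosenblum \cite{Ros}, Tolokonnikov \cite{Tol}]\label{fact:corona}
For every $\delta>0$ there is $C(\delta)<\infty$ with the following property. Let $b_0,\dots,b_n$ be
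holomorphic on the unit disc, with $\delta\le\sum_k|b_k|^2\le1$ there. Then there are holomorphic
$a_0,\dots,a_n$ with $\sum_ka_kb_k=1$ and $\sum_k|a_k|^2\le C(\delta)$ on the disc.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{le:half}]
We claim that, for every even, finitely supported $J\ge0$ and every $\lambda>0$,
\begin{equation}\label{eq:massive}
f(0)^2\le C_0\big(\lambda\|f\|_2^2+\cE_J(f)\big)
\int_{[-\pi,\pi]^d}\frac{1}{\lambda+\Psi_J(\xi)}\,\frac{d\xi}{(2\pi)^d}.
\end{equation}
Applying this to truncations of a summable $J$, removing the truncation, and then letting
$\lambda\downarrow0$ gives $\cR_+(J)\le C_0\cR(J)$.

\emph{Step 1: $d=1$.} Define the polynomials $q_0=\sqrt\lambda$ and
$q_z(\zeta)=\sqrt{J(z)}(1-\zeta^z)$ for $z\ge1$. Then
$\sum_z|q_z(e^{i\xi})|^2=\lambda+\Psi_J(\xi)$. By the Fej\'er--Riesz theorem, this equals
$|\chi(e^{i\xi})|^2$ for a polynomial $\chi$ without zeros in the closed disc. Let $b_z=q_z/\chi$.
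By subharmonicity, $\sum_z|b_z|^2\le1$ on the disc.

For a lower bound, let $\zeta=(1-\eta)e^{i\xi}$ with $0<\eta\le1$. We have
$|1-\zeta^z|\ge1-(1-\eta)^z\ge\frac12\min\{1,z\eta\}$. Hence, for real $t$,
\[
|1-e^{iz(\xi+t)}|\le|1-\zeta^z|+\big(1-(1-\eta)^z\big)+\min\{2,z|t|\}
\le(6+2|t|/\eta)\,|1-\zeta^z| .
\]
It follows that $|\chi(e^{i(\xi+t)})|^2\le(6+2|t|/\eta)^2\sum_z|q_z(\zeta)|^2$.
The function $\log|\chi|$ is harmonic, and the Poisson kernel at radius $1-\eta$ is at most
$C\eta/(\eta^2+t^2)$ for $|t|\le\pi$. Therefore
\[
\log|\chi(\zeta)|^2\le\log\sum_z|q_z(\zeta)|^2+C\int_\R\frac{\log(6+2|t|)}{1+t^2}\,dt .
\]
Thus $\sum_z|b_z|^2\ge\delta$ with a universal $\delta>0$.

Take $a_z$ from Fact~\ref{fact:corona}, and expand $a_z/\chi=\sum_{x\ge0}\tau_z(x)\zeta^x$.
Multiply the coefficient of $\zeta^x$ in the identity $\sum_zq_za_z/\chi=1$ by $f(x)$ and sum over $x$. This gives
\[
f(0)=\sqrt\lambda\sum_{x\ge0}\tau_0(x)f(x)
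+\sum_{z\ge1}\sqrt{J(z)}\sum_{x\ge0}\tau_z(x)\big(f(x)-f(x+z)\big).
\]
By Parseval's identity,
$\sum_{z,x}|\tau_z(x)|^2\le C(\delta)\int_{-\pi}^\pi(\lambda+\Psi_J)^{-1}d\xi/2\pi$.
The Cauchy--Schwarz inequality proves \eqref{eq:massive} with $C_0=C(\delta)$.

\emph{Step 2: $d\ge2$.} Fix a box containing the supports of $f$ and $J$ and their sum.
For large $N$, the homomorphism $x\mapsto\sum_{k=1}^dx_kN^{d-k}$ is injective and order
preserving on this box. Transporting $f$ and $J$ to $\Z$ by this map preserves $f(0)$, $\|f\|_2$, and
$\cE_J(f)$. It replaces $\Psi_J$ by the function $\xi\mapsto\Psi_J(N^{d-1}\xi,\dots,N\xi,\xi)$.
As $N\to\infty$, these curves equidistribute in the torus, as one checks on characters.
So \eqref{eq:massive} follows from Step~1.

\emph{Step 3: nearest-neighbor weights.} We use the P\'olya urn flow of Levin and Peres \cite{LevP}
on $\N_0^d$. Let $p_n=\binom{n+d-1}{d-1}^{-1}$. From $x$ with $\|x\|_1=n$, send
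$p_n(x_k+1)/(n+d)$ to $x+e_k$ for $k=1,\dots,d$. For $n\ge1$, the inflow and the outflow at $x$ both equal $p_n$, so
this is a unit flow from $0$ to infinity. The average of $\sum_k(x_k+1)^2$ over level $n$ is
$(n+d)(2n+d+1)/(d+1)$. Using $\sum_np_n=\frac{d-1}{d-2}$ and
$\sum_n\frac{p_n}{n+d}=\frac1{d-1}$, the energy is
\[
\sum_{n\ge0}p_n\frac{2n+d+1}{(d+1)(n+d)}
=\frac1{d+1}\Big(\frac{2(d-1)}{d-2}-1\Big)=\gamma_d .
\]
Thomson's principle gives $\cR_+(J)\le\gamma_d$.
\end{proof}

\subsection{Monotone long-range weights}

Theorem~\ref{thm:resistance} needs a small resistance, whereas $\oW$ is arbitrary in
Theorem~\ref{thm:moments}. We bridge this gap by passing to large blocks.

\begin{lemma}[Passing to blocks]\label{le:blocks}
Consider Model~\ref{model:mon}, and let $\ell\in\N$ satisfy $w(\ell)>0$. Let $J$ be as in
Model~\ref{model:ti}, with
\[
J(z)\le\oW\ell^{2d}\,w\big((\|z\|+1)\ell-1\big)\qquad\text{for all }z\ne0 .
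\]
If $\cR_+(J)<1$, then \eqref{eq:moments} holds for $m=2$. If $p\ge2$ and
$\cR_+(J)\le\delta_p$, it holds for $m=p$.
\end{lemma}
\begin{proof}
By translation invariance, it suffices to treat $i=-e_1$. Let
$Q_y=\ell y+\{0,\dots,\ell-1\}^d$. By Lemma~\ref{le:mono}(a), we may enlarge $\Lambda$ to
$\bigcup_{y\in\Delta}Q_y$ for a finite set $\Delta\ni0$.

The blocks $Q_y$ with $y\in P$ do not contain $i$. Keep only these blocks and the vertex $i$;
the blocks with $y\notin\Delta$ are part of the root. Lower all weights between $Q_y$ and $Q_z$, $y\ne z$, to
$\ell^{-2d}J(y-z)$. Lower the weights between $i$ and $Q_0$ to $\oW w(\ell)$, and delete all other edges.
The resulting graph is connected because $\cR_+(J)<\infty$. By Lemma~\ref{le:mono}(b), these
operations can only increase $\E[\psi_i^m]$ for $m\ge1$.

By Lemma~\ref{le:mono}(c), we may now wire the blocks one at a time without changing the law of
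$\psi_i$. The result is the graph on $P$ with weights $J$ and with $P\setminus\Delta$ wired, together with a
leaf $i$ attached to $0$ with weight $c=\oW\ell^dw(\ell)$. Lemma~\ref{le:cut} gives
$\E[\psi_i^m]=\E[A_c^m]\,\E[\psi_0^m]$, where $\psi_0$ belongs to the network without the leaf. That network has
$R\le\cR_+(J)$ in the lexicographic order, so Theorem~\ref{thm:resistance} applies.
\end{proof}

The following estimate for the Markovian walk is a routine Fourier computation; compare
\cite{CFG,Bau} for power laws.

\begin{lemma}[Resistance for monotone weights]\label{le:fourier}
For $J(z)=w(\|z\|)$ as in Model~\ref{model:mon}, we have $\cR(J)\asymp\sum_{k\ge0}1/g_k$, with
constants depending only on $d$.
\end{lemma}
\begin{proof}
For $\|\xi\|\le\pi$, put $D_j=2^{dj}\min\{1,4^j\|\xi\|^2\}$. The explicit formula for the Dirichlet
kernel gives $\sum_{\|z\|\le2^j}(1-\cos z\cdot\xi)\asymp D_j$. Summing over dyadic shells yields
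$\Psi_J(\xi)\le C\sum_jw(2^j)D_j$. Conversely, $D_j\ge2D_{j-1}$, so summation by parts gives
\[
\Psi_J(\xi)\ge c\sum_{j\ge0}\big(w(2^j)-w(2^{j+1})\big)D_j\ge\frac c2\sum_{j\ge0}w(2^j)D_j .
\]
Hence $\Psi_J\asymp2^{-dk}g_k$ on the shell $\pi2^{-k-1}<\|\xi\|\le\pi2^{-k}$, whose volume is of
order $2^{-dk}$.
\end{proof}

Passing to blocks discards the conductance of the short edges. In $d=2$, these may supply most of $g_k$,
so the block size has to be chosen with care. Let $g_k^{(n)}$ be the sum defining $g_k$ in
\eqref{eq:g}, restricted to $j\ge n$.

\begin{lemma}[Choice of the block size]\label{le:scale}
If $d\le2$ and $\sum_k1/g_k<\infty$, then $\inf_{n\ge1}\sum_{k\ge n}1/g_k^{(n)}=0$.
\end{lemma}
\begin{proof}
Let $d=1$, so that $g_k=\sum_j2^{-|k-j|}L_j$, and put $T_n=\sum_{j<n}2^jL_j$. For $k\ge n$,
\[
g_k=g_k^{(n)}+2^{-k}T_n,\qquad g_k^{(n)}\ge2^{n-k}L_n .
\]
There are infinitely many $n$ with $2^nL_n\ge T_n/2$. Indeed, otherwise $T_n=O((3/2)^n)$, and then $(L_j)$ and $(g_k)$
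would be bounded. For these $n$ we have $g_k\le3g_k^{(n)}$ for all $k\ge n$, and the claim follows.

Let $d=2$, so that $g_k=\sum_jL_j\min\{1,4^{k-j}\}$ increases to infinity. For $t\ge g_0$,
let $n=\min\{k:g_k>t\}$. For $k\ge n$, we have
$g_k^{(n)}=g_k-\sum_{j<n}L_j\ge g_k-g_{n-1}\ge g_k-t$. Hence
\[
\sum_{k\ge n}\frac1{g^{(n)}_k}\le\sum_{k:\,g_k\ge2t}\frac2{g_k}+\sigma(t),
\qquad\text{where }\sigma(t)=\sum_{k:\,t<g_k<2t}\frac1{g_k-t}.
\]
The first sum tends to $0$ as $t\to\infty$. It remains to show that
$\liminf_{t\to\infty}\sigma(t)=0$.

Let $\mu(dt)=dt/(t\log t)$ on $T=[e,\infty)\setminus\bigcup_k(g_k-1,g_k)$. Since
$\sum_k1/g_k<\infty$, the removed intervals carry finite mass, so $\mu(T)=\infty$. For $g\ge2e$,
\[
\int_{g/2}^{g-1}\frac{dt}{(g-t)\,t\log t}\le\frac{\log(g/2)}{(g/2)\log(g/2)}=\frac2g .
\]
Thus $\int_T\sigma\,d\mu<\infty$, which forces $\liminf_{t\to\infty}\sigma(t)=0$.
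\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Since $\E[\psi_i^{-m}]=\E[\psi_i^{m+1}]$, it suffices to treat $m\ge2$.

Let $d\ge3$. Given $r$ with $w(r)>0$, take $\ell=\lceil r/2\rceil$ and
$J(z)=\oW\ell^{2d}w(r)1_{\{\|z\|_2=1\}}$. Since $2\ell-1\le r$, Lemma~\ref{le:blocks}
applies. By Lemma~\ref{le:half},
\[
\cR_+(J)\le\frac{4^d\gamma_d}{\oW r^{2d}w(r)}.
\]
For suitable $r$, this is less than $1$ if $\oW M>4^d\gamma_d$, and less than $\delta_m$ if $M=\infty$.

Let $d\le2$ and $\sum_k1/g_k<\infty$. Then $w>0$ everywhere, since $g_k$ is bounded when $w$ has finite support.
For $n\ge1$, take $\ell=2^{n-1}$ and $J(z)=\oW\ell^{2d}w(2^n\|z\|)$ for $z\neq0$. The hypotheses of
Lemma~\ref{le:blocks} hold. For the profile of $J$, the quantities $L_j$ and $g_k$ become
$4^{-d}\oW L_{j+n}$ and $4^{-d}\oW g^{(n)}_{k+n}$. Lemmas~\ref{le:half} and~\ref{le:fourier} give
\[
\cR_+(J)\le\frac C{\oW}\sum_{k\ge n}\frac1{g_k^{(n)}} .
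\]
By Lemma~\ref{le:scale}, this is less than $\delta_m$ for some $n$.
\end{proof}

\section{Bounding environments at the critical decay}\label{sec:rec}

By Lemma~\ref{le:mono}(b), it suffices to prove Theorem~\ref{thm:decay} for
$W_{ij}=\eps\|i-j\|^{-2d}$, and we fix these weights. Constants in this section depend only on
$d$ and $s$, unless stated otherwise. We write $W(i,U)=\sum_{j\in U}W_{ij}$. All matrices $H_U$ are
taken from the family $(H_{ii})_{i\in\Z^d}$ constructed in the proof of Lemma~\ref{le:criterion}(d).

\subsection{A series inequality}

For finite sets $\emptyset\ne S\subset\Lambda$, wire $S$ in the network of $\Lambda$. Let
$\Phi(S,\Lambda)=\E[\psi_S^s]$, where $\psi_S$ is now the value of the field at the wired vertex, and let
$\cC(S,\Lambda)$ be the effective weight of that vertex. By \eqref{eq:paths}, $\cC(S,\Lambda)$ is a sum over the paths from
$S$ to $\Lambda^c$ with interior in $\Lambda\setminus S$. A path contributes the product of its edge weights,
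divided by the product of $H_{yy}$ over its interior points $y$.

We have
\begin{equation}\label{eq:IGs}
\E[A_c^s]\asymp\min\{1,c\}^s,\qquad\text{hence}\qquad
\Phi(S,\Lambda)\asymp\E\big[\min\{1,\cC(S,\Lambda)\}^s\big].
\end{equation}
Indeed, $\E[A_c^s]$ is at most $1$, and it increases with $c$ by Lemma~\ref{le:mono}(b). For $c\le1$, the hitting time
$A_c/c$ lies stochastically between $A_1$ and the hitting time without drift. The latter has a finite
moment of order $s<\frac12$.

By Lemma~\ref{le:mono}(a), $\Phi(S,\Lambda)$ increases with $S$ and decreases with $\Lambda$.
The path expansion gives $\cC(\bigcup_kS_k,\Lambda)\le\sum_k\cC(S_k,\Lambda)$, so \eqref{eq:IGs} implies
\begin{equation}\label{eq:subadd}
\Phi\Big(\bigcup_kS_k,\Lambda\Big)\le C\sum_k\Phi(S_k,\Lambda).
\end{equation}

For nearest-neighbor weights, wiring a shell creates a cut vertex and factorizes the field; this is used by
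Wang and Zeng \cite{WZ2}. The next lemma provides a substitute when edges can jump over the shell.

\begin{lemma}[Series inequality]\label{le:series}
Let $\emptyset\neq S\subset I\subset I'\subset\Lambda$ be finite. Let $a_i>0$ for $i\in I$ and $b_j>0$ for
$j\notin I'$ satisfy $W_{ij}\le a_ib_j$ for all such $i,j$. Assume that $|a|+|b|\le1$, where
$|\cdot|$ is the $\ell^1$ norm. Then
\begin{equation}\label{eq:series}
\Phi(S,\Lambda)\le C\big(\Phi(S,I)+|a|^s\big)\big(\Phi(I',\Lambda)+|b|^s\big).
\end{equation}
If in addition $a_i\le25^d\,W(i,I^c)$ for all $i\in I$, the term $|a|^s$ can be omitted.
\end{lemma}
\begin{proof}
Throughout, $S$ is wired and $\Lambda^c$ is wired into the root.

\emph{Step 1: rerouting the long edges.} Delete all edges between $I$ and $\Z^d\setminus I'$.
Add a vertex $*$, joined to $i\in I$ with weight $a_i$ and to $j\notin I'$ with weight $b_j$. Denote
expectation in this network by $\E^*$.

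By Fact~\ref{fact:H}(c), given $H_{**}$, the other vertices form a network in which each deleted
edge has regained the weight $a_ib_j/H_{**}$, and no other weight has decreased. On the event $\{H_{**}\le1\}$, these weights
dominate the original ones. The variable $1/H_{**}$ is a hitting time with drift $|a|+|b|\le1$,
so this event has probability at least $\PP(A_1\ge1)>0$. Lemma~\ref{le:mono}(b), applied to the concave function $t^s$, gives
\[
\Phi(S,\Lambda)\le C\,\E^*[\psi_S^s].
\]

\emph{Step 2: factorization.} Wire $*$ and $I'\setminus I$ into one vertex $v$. This increases
$\E^*[\psi_S^s]$, and $v$ separates $I$ from the root. By Lemma~\ref{le:cut}, $\psi_S/\psi_v$ and
$\psi_v$ are independent fields of the two resulting pieces. In the inner piece, raise the weight between $i\in I$
and $v$ to $W(i,I^c)+a_i$. In the outer piece, raise the weight between $j\notin I'$ and $v$ to $W(j,I')+b_j$.
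We obtain
\[
\Phi(S,\Lambda)\le C\,\Phi_a(S,I)\,\Phi_b(I',\Lambda).
\]
Here $\Phi_a(S,I)$ is defined like $\Phi(S,I)$, with extra weight $a_i$ between each $i\in I$ and the root.
Similarly, $\Phi_b(I',\Lambda)$ has extra weight $b_j$ between each $j\notin I'$ and the wired set $I'$.

\emph{Step 3: removing the extra weights.} Define $\phi_i=1$ for $i\in S$, and
$\phi=H_{I\setminus S}^{-1}W(\cdot,S)$ on $I\setminus S$. Then
\[
\cC(S,I)=\sum_{i\in I}\phi_iW(i,I^c).
\]
On $I\setminus S$, the vector $\phi$ is at most the field $\psi^{I\setminus S}$. Hence $\E[\phi_i]\le1$ for all $i\in I$.

The extra weights multiply the Laplace transform \eqref{eq:laplace} of $H_{I\setminus S}$ by
$\prod_ie^{-a_i(t_i-1)}$. By \eqref{eq:IG}, this amounts to adding independent non-negative variables
$a_iA_{a_i}$ to the diagonal. By \eqref{eq:paths}, doing so decreases $\phi$. In this coupling, the
effective weight of $S$ in the modified network is at most
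\[
\cC(S,I)+\sum_{i\in I}a_i\phi_i .
\]
Now \eqref{eq:IGs} and Jensen's inequality give $\Phi_a(S,I)\le C(\Phi(S,I)+|a|^s)$. Under the
additional hypothesis, the last display is at most $(1+25^d)\cC(S,I)$, so that
$\Phi_a(S,I)\le C\Phi(S,I)$.

For the outer piece, take $\phi_j=1$ on $\Lambda^c$ and
$\phi=H_{\Lambda\setminus I'}^{-1}W(\cdot,\Lambda^c)$ on $\Lambda\setminus I'$. Then
$\cC(I',\Lambda)=\sum_{j\notin I'}\phi_jW(j,I')$ and $\E[\phi_j]\le1$. The same argument gives
$\Phi_b(I',\Lambda)\le C(\Phi(I',\Lambda)+|b|^s)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decay}}

We first show that annuli are hard to cross on every scale. The quadratic recursion used for this is
modeled on Gou\'er\'e's argument for continuum percolation \cite{Gou}. We then convert the bound into
polynomial decay.

\begin{proof}[Proof of Theorem~\ref{thm:decay}]
\emph{Step 1: a bound on all scales.} Let $\alpha(r)=\Phi(B_r,B_{2r})$ for $r\in\N$.
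The box $B_{kr}$ is the union of $k^d$ translates $x+B_r$ with $x\in B_{(k-1)r}$, and for these
$x+B_{2r}\subset B_{(k+1)r}$. By \eqref{eq:subadd} and monotonicity,
\[
\Phi(B_{4r},B_{5r})\le C\alpha(r),\qquad\Phi(B_{7r},B_{8r})\le C\alpha(r).
\]
Apply Lemma~\ref{le:series} to $B_{4r}\subset B_{5r}\subset B_{7r}\subset B_{8r}$. For $i\in B_{5r}$
and $j\notin B_{7r}$, we have $\|i-j\|\ge\frac27\|j\|$. We may therefore take
\[
a_i=\sqrt\eps\,r^{-d},\qquad b_j=(7/2)^{2d}\sqrt\eps\,r^d\|j\|^{-2d}.
\]
Then $|a|+|b|\le C\sqrt\eps$, uniformly in $r$; this is where the exponent $2d$ enters.
For small $\eps$, we obtain
\[
\alpha(4r)\le C_2\big(\alpha(r)^2+\eps^s\big),\qquad
\alpha(1)\le\Phi(B_1,B_1)\le C_2\eps^s,
\]
where the last bound follows from \eqref{eq:IGs}. If $4C_2^2\eps^s\le1$, induction gives
\begin{equation}\label{eq:allscales}
\alpha(4^k)\le2C_2\eps^s\qquad\text{for all }k\ge0 .
\end{equation}

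\emph{Step 2: decay.} Let $K\ge4$ be a power of $4$, and let $r=K^n$. Apply Lemma~\ref{le:series} to
$\{0\}\subset B_{2r}\subset B_{Kr}\subset B_{2Kr}$. For $i\in B_{2r}$ and $j\notin B_{Kr}$, we have
$\|i-j\|\ge\frac12\|j\|$. We take
\[
a_i=\eps r^{-d},\qquad b_j=4^dr^d\|j\|^{-2d}.
\]
Then $|a|\le5^d\eps$ and $|b|\le CK^{-d}$, so $|a|+|b|\le1$ for large $K$ and small $\eps$.
The set $B_{3r}\setminus B_{2r}$ has at least $r^d$ points, all within distance $5r$ of any
$i\in B_{2r}$. Hence $a_i\le25^dW(i,B_{2r}^c)$, and the term $|a|^s$ in \eqref{eq:series} can be omitted.
Together with \eqref{eq:allscales}, this gives
\[
\Phi(\{0\},B_{2Kr})\le C_3\big(\eps^s+K^{-ds}\big)\,\Phi(\{0\},B_{2r}),
\]
where $C_3$ depends only on $d$ and $s$.

Since $\kappa<d$, we can fix $K$ so large that $2C_3K^{-ds}\le K^{-\kappa s}$. Then we fix
$\eps\le K^{-d}$ small enough for all the conditions above. Iterating gives
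$\Phi(\{0\},B_{2K^n})\le K^{-\kappa sn}$ for all $n\ge0$. Finally,
$\E^{B_r}[e^{su_0}]=\Phi(\{0\},B_r)$ is non-increasing in $r$, so the claimed bound holds for all $r$,
with a constant depending on $d$, $s$, and $\kappa$.
\end{proof}

The exponent $\kappa$ cannot exceed $d$. Indeed, for the weights of this section,
$\cC(\{0\},B_r)\ge W(0,B_r^c)\ge c\,\eps r^{-d}$, so \eqref{eq:IGs} gives
$\E^{B_r}[e^{su_0}]\ge c\,\eps^sr^{-ds}$.

\end{document}
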